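\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[text={15cm,23cm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathsf{A}}\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}\newcommand{\sX}{\mathsf{X}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
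\newcommand{\CC}{\mathbb{C}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}\newcommand{\vac}{\mathbf{1}}
\newcommand{\itype}[3]{\binom{#3}{#1\;#2}}
\DeclareMathOperator{\Com}{Com}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\soc}{soc}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Schur-Weyl Duality for Heisenberg Cosets without Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sC$ be the commutant of a Heisenberg algebra acting semisimply on a simple vertex operator algebra $\sV$. The Schur-Weyl duality of Creutzig, Kanade, Linshaw and Ridout says that the $\sC$-modules occurring in a $\sV$-module reproduce its structure and are permuted by fusion with simple currents. An elementary proof is given. The structural statements follow from one isomorphism of submodule lattices, and the fusion rules follow by exchanging two residues of a rational function. The original assumption of a vertex tensor category is not needed, and neither is the extra hypothesis that was imposed for radicals.
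\end{abstract}

\maketitle

\section{Introduction}

Let $\sV$ be a simple vertex operator algebra, $\sH$ a Heisenberg subalgebra and $\sC=\Com(\sH,\sV)$ its commutant. When $\sV$ and a $\sV$-module $\sM$ are direct sums of Fock modules $\sF_\mu$, we may write
\begin{equation}\label{eq:decomp}
\sV=\bigoplus_{\lambda\in\cL}\sF_\lambda\otimes\sC_\lambda,\qquad
\sM=\bigoplus_{\mu\in\cM}\sF_\mu\otimes\sD_\mu,
\end{equation}
with non-zero $\sC$-modules $\sC_\lambda$ and $\sD_\mu$. The main theorem of Creutzig, Kanade, Linshaw and Ridout \cite[Thm.~3.8]{CKLR} asserts that $\sC_\lambda\boxtimes\sD_\mu\cong\sD_{\lambda+\mu}$. It also asserts that each $\sD_\mu$ has the same structure as $\sM$ when $\cM$ is a single $\cL$-orbit. This note gives a short proof directly from the Jacobi identity.

We first recall the earlier arguments and the ring-theoretic model for ours.

\subsection{From graded rings to graded vertex operator algebras}

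Simplicity of multiplicity spaces such as the $\sC_\lambda$ goes back to Dong, Li and Mason \cite{DLM} and Kac and Radul \cite{KR}. Building on \cite{LW,DL}, Li \cite{Li} made $\bigoplus_\lambda\sC_\lambda$ into a generalized vertex algebra and related its modules to those of $\sV$. This supplies intertwining operators among the $\sC_\lambda$ and $\sD_\mu$. The difficult point is that every other intertwining operator factors through them.

In \cite{CKLR}, this is deduced from an argument of Miyamoto, see \cite{CarMi} and \cite[App.~A]{CKLR}, which reassociates products of up to three intertwining operators. McRae \cite{McR} recast that argument in categorical terms and extended it to compact groups. Both proofs assume, and use, the vertex tensor category structure of Huang, Lepowsky and Zhang \cite{HLZ}. Such a structure is now available for $C_1$-cofinite modules \cite{Hu}, but its construction is long and analytic.

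The corresponding statement for rings, part of Dade's theory of strongly graded rings \cite{Da}, takes one line. Let $R$ be a commutative graded ring and $M$ a graded module. Suppose that $1=\sum_i b^ia^i$ with $a^i\in R_\lambda$ and $b^i\in R_{-\lambda}$. Any $R_0$-balanced form $\phi$ on $R_\lambda\times M_\mu$ then satisfies
\begin{equation}\label{eq:dade}
\phi(c,m)=\sum_i\phi(cb^ia^i,m)=\sum_i\phi(a^i,b^icm),
\end{equation}
so it depends only on $cm$. The second equality moves $cb^i\in R_0$ from one argument to the other. For vertex operators, $Y(b,y)Y(c,z)$ is an infinite series of fields of degree zero, and moving it appears to raise a question of convergence. Our main observation is that the series terminates once denominators are cleared.

\subsection{Results}

\subsubsection{Simple currents}

Let $\sV$ be simple and graded by an abelian group, let $\sM$ be a graded module, and suppose that $\sV_\lambda\neq0$. We prove (Theorem~\ref{thm:fusion}) that the action of $\sV$ has the universal property that defines
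\[
\sV_\lambda\boxtimes_{\sV_0}\sM_\mu\cong\sM_{\lambda+\mu}.
\]
The proof is \eqref{eq:dade}, with its second equality replaced by Lemma~\ref{lem:two}. Inserting a field of the opposite degree is already the idea behind Miyamoto's argument. What we add is the degree bound that makes associativity of intertwining operators unnecessary. A related technique appears in Riesen's work on $C_2$-quotients of finite orbifolds \cite{Ri}, where degree bounds come from regrouping fields with invariant product and auxiliary pairs of fields are contracted to the vacuum.

\subsubsection{Schur-Weyl duality}

Theorem~\ref{thm:main} contains every assertion of \cite[Thm.~3.8]{CKLR}, and Corollary~\ref{cor:algebra} is its companion for $\sM=\sV$, \cite[Thm.~3.5]{CKLR}. The structural assertions are read off from an isomorphism between the submodule lattices of $\sM$ and $\sD_\mu$, which does not involve fusion. Thus the proof uses neither tensor category theory, nor the Kac-Radul theorem, nor any exactness property of fusion.

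Two hypotheses disappear as a result. One is the existence of a vertex tensor category, which all earlier proofs known to us require. The other is the condition, imposed in \cite{CKLR} for radicals, that no subquotient of $\sM$ be a sum of two isomorphic simple modules. Its necessity was left open in \cite[Rem.~3.9]{CKLR}.

\subsection{Organization}

Section~\ref{sec:background} fixes conventions and records the standard facts that we use. Section~\ref{sec:graded} treats graded vertex operator algebras and contains the new argument. Section~\ref{sec:SW} removes the Fock factors, proves the duality and gives two examples.

\section{Background}\label{sec:background}

In this section, we recall the definition of fusion and some elementary consequences of the Jacobi identity. General references are \cite{FHL,LL}.

\subsection{Modules and fusion products}

We work over $\CC$, with the following terminology.
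\begin{itemize}
\item A \emph{module} $\sX$ is a weak module that is the direct sum of its generalized $L_0$-eigenspaces $\sX_{[r]}$, $r\in\CC$. These may be infinite-dimensional. We write $\wt w=r$ for $w\in\sX_{[r]}$ and call such $w$ \emph{homogeneous}.
\item $\sX$ is \emph{truncated} if, for each $r$, we have $\sX_{[r-j]}=0$ for all large integers $j$. The grading-restricted and the strongly graded modules of \cite[Sec.~2.1]{CKLR} are truncated.
\item An \emph{intertwining operator} of type $\itype{\sX_1}{\sX_2}{\sX_3}$ may be logarithmic. It is a linear map $\cY\colon\sX_1\otimes\sX_2\to\sX_3[\log x]\{x\}$ satisfying lower truncation, the Jacobi identity and $\cY(L_{-1}a,x)=\frac{d}{dx}\cY(a,x)$.
\end{itemize}
For homogeneous $a$ and $m$, the coefficient of $x^s(\log x)^k$ in $\cY(a,x)m$ has weight $\wt a+\wt m+s$. This consequence of the commutator with $L_0$ \cite[Part~II, Sec.~3]{HLZ} is all that we take from \cite{HLZ}.

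\begin{defin}\label{def:universal}
An intertwining operator $\cZ$ of type $\itype{\sX_1}{\sX_2}{\sX_3}$ is \emph{universal} if every intertwining operator of type $\itype{\sX_1}{\sX_2}{\sX}$, with $\sX$ truncated, equals $f\circ\cZ$ for a unique morphism $f\colon\sX_3\to\sX$. If $\sX_3$ is itself truncated, we then write $\sX_1\boxtimes\sX_2\cong\sX_3$.
\end{defin}

In that case, $(\sX_3,\cZ)$ is unique up to isomorphism. It is the fusion product, in the sense of \cite[Def.~2.1]{CKLR}, in every full category of truncated modules containing $\sX_1$, $\sX_2$ and $\sX_3$. This includes the categories considered there.

\subsection{Consequences of the Jacobi identity}

Let $b,c$ be elements of a vertex operator algebra, with $b_nc=0$ for all $n\ge K$, where $K\ge0$. Let $w$ belong to a module $\sX$. \emph{Locality} says that
\begin{equation}\label{eq:loc}
B(y,z):=(y-z)^KY(b,y)Y(c,z)w=(y-z)^KY(c,z)Y(b,y)w,
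\end{equation}
so $B\in\sX[[y,z]][y^{-1},z^{-1}]$. \emph{Associativity} says that, on expanding in non-negative powers of $t$,
\begin{equation}\label{eq:assoc}
B(z+t,z)=t^K\,Y(Y(b,t)c,z)w.
\end{equation}
Both follow by multiplying the Jacobi identity by $t^K$ and taking a residue.

Now let $\cY$ be an intertwining operator of type $\itype{\sX_1}{\sX_2}{\sX}$ for a vertex operator algebra $\sA$, with $\sX$ truncated. Let $\xi$ be a linear functional on some $\sX_{[r]}$, extended by zero to the other weight spaces. Then $\xi(\cY(a,x)m)$ is a finite linear combination of terms $x^s(\log x)^k$. Using the principal branch, we regard it as a holomorphic function near $x=1$ and set
\begin{equation}\label{eq:phi}
\phi(a,m)=\xi(\cY(a,x)m)\big|_{x=1}.
\end{equation}
Choose $\delta\in\ZZ$ such that $\sX_{[r-j]}=0$ for all integers $j>\delta$. By the \emph{degree} of a rational function we mean the degree of its numerator minus that of its denominator.

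\begin{lemma}\label{lem:one}
Fix $a\in\sX_1$ and $m\in\sX_2$. For homogeneous $u\in\sA$, the series
\[
S_0=\phi(a,Y(u,z)m)\qquad\text{and}\qquad S_1=\phi(Y(u,z-1)a,m)
\]
are the Laurent expansions at $0$ and $1$ of a function $R_u\in\CC[z,z^{-1},(z-1)^{-1}]$ of degree at most $\delta-\wt u$.
\end{lemma}

\begin{proof}
Put $S_\infty=\xi(Y(u,z)\cY(a,x)m)|_{x=1}$. As $u_n$ raises weights by $\wt u-n-1$, no power of $z$ in $S_\infty$ exceeds $\delta-\wt u$. Apply $\xi$ to the Jacobi identity and set $x=1$. For $F=z^p(z-1)^n$ with $p,n\in\ZZ$, this gives the identity of finite sums
\[
\Res_z FS_\infty-\Res_z FS_0=\Res_{z-1}FS_1,
\]
in which $F$ is expanded at $\infty$, $0$ and $1$, respectively. For $n$ large, the right side vanishes for all $p$. Hence $(z-1)^nS_\infty=(z-1)^nS_0$, and this must be a Laurent polynomial. So $S_\infty$ and $S_0$ are expansions of one function $R_u$ of the stated form and degree. By the residue theorem, the left side equals $\Res_{z=1}FR_u$ for every $F$. Taking $p=0$ and varying $n$ shows that $S_1$ is the expansion of $R_u$ at $1$.
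\end{proof}

\subsection{Tensor products}

The tensor product of intertwining operators for $\sA$ and $\sB$ is an intertwining operator for $\sA\otimes\sB$, see \cite[Sec.~2]{ADL}. One checks this by multiplying the weak commutativity and associativity relations of the two factors, and logarithms make no difference. The following lemma takes the place of \cite[Prop.~3.3]{CKLR}.

\begin{lemma}\label{lem:cancel}
Let $\cE\colon\sA_1\otimes\sA_2\to x^s\sA_3((x))$ be a non-zero intertwining operator for $\sA$, where $\sA_3$ is simple and truncated with finite-dimensional weight spaces. Let $\sB_1,\sB_2,\sB_3$ be $\sB$-modules and let $\cZ\colon\sB_1\otimes\sB_2\to\sB_3\{x\}$ be a linear map satisfying lower truncation. If $\cE\otimes\cZ$ is a universal intertwining operator for $\sA\otimes\sB$, then $\cZ$ is one for $\sB$.
\end{lemma}

\begin{proof}
Some matrix element of $\cE$ is a non-zero monomial in $x$, and taking it cancels a common factor $\cE$ from any identity. Thus the Jacobi identity for $\vac\otimes\sB$ passes to $\cZ$. By the product rule, so does the $L_{-1}$-derivative property.

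Let $\cY$ have type $\itype{\sB_1}{\sB_2}{\sX}$ with $\sX$ truncated. The weights of $\sA_3$ lie in a set $r+\ZZ_{\ge0}$, so the target $\sA_3\otimes\sX$ of $\cE\otimes\cY$ is truncated. By Schur's lemma, the morphisms $\sA_3\otimes\sB_3\to\sA_3\otimes\sX$ are the maps $\id\otimes g$ with $g\in\Hom_\sB(\sB_3,\sX)$. Exactly one $g$ therefore satisfies $\cE\otimes(g\circ\cZ)=\cE\otimes\cY$, that is, $g\circ\cZ=\cY$.
\end{proof}

\section{Graded vertex operator algebras}\label{sec:graded}

In this section, $\sV=\bigoplus_{\lambda\in\cG}\sV_\lambda$ is a simple vertex operator algebra graded by an abelian group $\cG$, with vacuum and conformal vector in $\sV_0$. We let $\sM=\bigoplus_{\mu\in\cG}\sM_\mu$ be a graded module, so the modes of $\sV_\lambda$ map $\sM_\mu$ to $\sM_{\lambda+\mu}$. Put $\cL=\{\lambda:\sV_\lambda\ne0\}$ and $\cM=\{\mu:\sM_\mu\ne0\}$.

\subsection{Submodules}

For subsets $U\subseteq\sV$ and $T\subseteq\sM$, let $U\cdot T$ be the span of all $u_nw$ with $u\in U$, $w\in T$ and $n\in\ZZ$. It is well known \cite[Sec.~4.5]{LL} that
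\begin{equation}\label{eq:dot}
U\cdot(U'\cdot T)=(U\cdot U')\cdot T.
\end{equation}
Indeed, multiplication by $(y-z)^K$ is injective on $\CC((y))((z))$, and the substitution $y=z+t$ is injective on $\CC[[y,z]][y^{-1},z^{-1}]$. By \eqref{eq:assoc}, a linear functional therefore kills $Y(b,y)Y(c,z)w$ if and only if it kills $Y(Y(b,t)c,z)w$. In particular, $\sV\cdot T$ is the submodule generated by $T$.

\begin{prop}\label{prop:lattice}
The set $\cL$ is a subgroup of $\cG$, and the following hold for $\lambda\in\cL$.
\begin{enumerate}
\item $\vac\in\sV_{-\lambda}\cdot a$ for every non-zero $a\in\sV_\lambda$.
\item $\sV_\lambda\cdot\sM_\mu=\sM_{\lambda+\mu}$ for all $\mu$. Hence $\cM$ is a union of $\cL$-orbits.
\item If $\cM=\mu+\cL$, then $\sS\mapsto\sS_\mu$ is an isomorphism from the lattice of graded $\sV$-submodules of $\sM$ to the lattice of $\sV_0$-submodules of $\sM_\mu$.
\end{enumerate}
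\end{prop}

\begin{proof}
For non-zero $a\in\sV_\lambda$, simplicity gives $\sV\cdot a=\sV$, so $\sV_{\nu-\lambda}\cdot a=\sV_\nu$ for all $\nu$. Thus $\cL$ is closed under subtraction, and (1) holds. By (1) and \eqref{eq:dot},
\[
\sM_{\lambda+\mu}\subseteq(\sV_\lambda\cdot\sV_{-\lambda})\cdot\sM_{\lambda+\mu}
=\sV_\lambda\cdot(\sV_{-\lambda}\cdot\sM_{\lambda+\mu})\subseteq\sV_\lambda\cdot\sM_\mu,
\]
which gives (2). The inverse of the map in (3) is $\sT\mapsto\sV\cdot\sT$. Indeed, $(\sV\cdot\sT)_\mu=\sV_0\cdot\sT=\sT$, and $\sV\cdot\sS_\mu=\sS$ by (2) applied to $\sS$. Both maps preserve inclusions.
\end{proof}

\subsection{Simple currents}

Fix $\lambda\in\cL$ and a $\sV_0$-intertwining operator $\cY$ of type $\itype{\sV_\lambda}{\sM_\mu}{\sX}$, with $\sX$ truncated. Let $\xi$, $\phi$ and $\delta$ be as in Lemma~\ref{lem:one}. That lemma moves one field of $\sV_0$ between the arguments of $\phi$. We now do the same for a pair of fields of opposite degrees.

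\begin{lemma}\label{lem:two}
Let $a,c\in\sV_\lambda$, $b\in\sV_{-\lambda}$ and $m\in\sM_\mu$. The series
\begin{align}
\phi\bigl(a,\,Y(b,y)Y(c,z)m\bigr)&\in\CC((y))((z)),\label{eq:at0}\\
\phi\bigl(Y(c,z-1)Y(b,y-1)a,\,m\bigr)&\in\CC((z-1))((y-1))\label{eq:at1}
\end{align}
are expansions of one rational function $G(y,z)$, whose denominator divides a power of $yz(y-1)(z-1)(y-z)$.
\end{lemma}

\begin{proof}
We may assume that $b$ and $c$ are homogeneous. Choose $K\ge0$ such that, for $n\ge K$, both $b_n$ and $c_n$ kill $a$ and $m$, and $b_nc=0$. Put $q(z)=z^K(z-1)^K$. Let $P_0$ and $P_1$ be the products of \eqref{eq:at0} and \eqref{eq:at1}, respectively, with $q(y)q(z)(y-z)^K$. Locality allows either field to act first, so
\[
P_0\in\CC[[y,z]],\qquad P_1\in\CC[[y-1,z-1]].
\]
It suffices to show that $P_0$ and $P_1$ are the same polynomial.

Write $t^KY(b,t)c=\sum_{j\ge0}u^jt^j$. Then $u^j\in\sV_0$ has weight $\wt b+\wt c-K+j$. Lemma~\ref{lem:one} gives rational functions $R_{u^j}$ of degree at most $\kappa-j$, where $\kappa=\delta+K-\wt b-\wt c$. Define $p_j\in\CC[z,z^{-1},(z-1)^{-1}]$ by
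\begin{equation}\label{eq:pj}
\sum_{j\ge0}p_j(z)\,t^j=q(z+t)\,q(z)\sum_{j\ge0}R_{u^j}(z)\,t^j.
\end{equation}
By \eqref{eq:loc} and \eqref{eq:assoc}, expanding each $p_j$ at $z=0$ turns \eqref{eq:pj} into $P_0|_{y=z+t}\in\CC[[z,t]]$. Likewise, expanding at $z=1$ turns it into $P_1|_{y=z+t}\in\CC[[z-1,t]]$. So $p_j$ has no pole at $0$ or $1$ and is a polynomial.

On the other hand, $q(z+t)q(z)$ has total degree $4K$ in $z$ and $t$, whence
\[
\deg p_j\le 4K+\kappa-j.
\]
Therefore $p_j=0$ for $j>4K+\kappa$. As $y=z+t$ is an invertible change of variables in both power series rings, $P_0$ and $P_1$ both equal the polynomial $\sum_jp_j(z)(y-z)^j$.
\end{proof}

\begin{thm}\label{thm:fusion}
For $\lambda\in\cL$ and $\mu\in\cG$, the action of $\sV$ on $\sM$ restricts to a universal $\sV_0$-intertwining operator of type $\itype{\sV_\lambda}{\sM_\mu}{\sM_{\lambda+\mu}}$.
\end{thm}

\begin{proof}
Let $\cY$, $\xi$ and $\phi$ be as above. Fix a non-zero $a\in\sV_\lambda$. By Proposition~\ref{prop:lattice}(1), there is a finite sum
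\[
\vac=\sum_ib^i_{k_i}a,\qquad b^i\in\sV_{-\lambda},\quad k_i\in\ZZ.
\]
Given $c\in\sV_\lambda$ and $m\in\sM_\mu$, let $G_i$ be the function of Lemma~\ref{lem:two} for $b=b^i$, and put
\[
g(z)=\sum_i\Res_{y=1}\,(y-1)^{k_i}G_i(y,z)\in\CC[z,z^{-1},(z-1)^{-1}].
\]
We examine $g$ first at $z=1$ and then at $z=0$.

By \eqref{eq:at1}, the expansion of $g$ at $1$ is
\[
\phi\bigl(Y(c,z-1)\vac,m\bigr)=\phi\bigl(e^{(z-1)L_{-1}}c,m\bigr).
\]
This has no pole, so $g$ is a Laurent polynomial. It is also the Taylor series of $\xi(\cY(c,z)m)$ at $1$, by the $L_{-1}$-derivative property. Hence $\xi(\cY(c,z)m)=g(z)$ near $1$. The functions $z^s(\log z)^k$ are linearly independent and the functionals $\xi$ separate the points of $\sX$. It follows that $\cY$ involves only integer powers and no logarithms, say $\cY(c,x)=\sum_{n\in\ZZ}\cY_n(c)x^{-n-1}$.

Since $y-z$ does not vanish at $(y,z)=(1,0)$, the residues at $y=1$ and $z=0$ commute. Thus
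\begin{equation}\label{eq:swap}
\xi(\cY_n(c)m)=\Res_{z=0}z^ng(z)=\sum_i\Res_{y=1}\,(y-1)^{k_i}\Bigl(\Res_{z=0}z^nG_i(y,z)\Bigr).
\end{equation}
By \eqref{eq:at0}, the inner residue is the rational function of $y$ whose expansion at $0$ is $\phi(a,Y(b^i,y)\,c_nm)$. It depends only on the vector $c_nm$, and does so linearly. Every linear relation among vectors $c_nm$ therefore holds among the corresponding numbers $\xi(\cY_n(c)m)$ for all $\xi$, hence among the vectors $\cY_n(c)m$.

The $c_nm$ span $\sM_{\lambda+\mu}$, by Proposition~\ref{prop:lattice}(2). So there is a unique linear map $f\colon\sM_{\lambda+\mu}\to\sX$ with $f(c_nm)=\cY_n(c)m$. Finally, for $u\in\sV_0$, the commutator formula
\[
u_k\,\cY_n(c)m=\cY_n(c)u_km+\sum_{j\ge0}\binom kj\cY_{k+n-j}(u_jc)m
\]
holds for the modes of $Y$ as well as for those of $\cY$. Hence $f$ commutes with $u_k$ and is a morphism.
\end{proof}

\section{Schur-Weyl duality}\label{sec:SW}

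In this section, we apply the preceding results to the grading by Heisenberg weight.

\subsection{Heisenberg cosets}\label{sec:cosets}

Let $\sV$ be a simple vertex operator algebra. Let $\sH\subseteq\sV$ be a Heisenberg subalgebra, generated by a space $\fh$ of weight one vectors with $[h_k,h'_n]=k\langle h,h'\rangle\delta_{k+n,0}$. The form is non-degenerate and identifies $\fh$ with $\fh^*$. Put $\sC=\Com(\sH,\sV)$. As in \cite{CKLR}, it is understood that the conformal vector of $\sV$ is the sum of those of $\sH$ and $\sC$.

We assume that $\sH$ acts semisimply on $\sV$ and on a $\sV$-module $\sM$, meaning that both are direct sums of Fock modules $\sF_\mu$. The zero modes $h_0$ then grade $\sV$ and $\sM$ by $\cG=\fh$, with
\[
\sV_\lambda=\sF_\lambda\otimes\sC_\lambda,\qquad
\sM_\mu=\sF_\mu\otimes\sD_\mu,\qquad
\sD_\mu=\sD_\mu(\sM)=\Hom_\sH(\sF_\mu,\sM).
\]
This is \eqref{eq:decomp}, and $\sV_0=\sH\otimes\sC$. We also assume that each $\sM_\mu$, and so each $\sD_\mu$, is truncated. This holds whether the grading restrictions of \cite{CKLR} are imposed on $\sM$ or only on its Heisenberg weight spaces.

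Every $\sV$-submodule $\sS\subseteq\sM$ is graded, being stable under the $h_0$. The $\sV_0$-submodules of $\sF_\mu\otimes\sD_\mu$ are the $\sF_\mu\otimes\sT$ with $\sT$ a $\sC$-submodule, by Schur's lemma. If $\cM=\mu+\cL$, then Proposition~\ref{prop:lattice}(3) therefore gives an isomorphism of lattices
\begin{equation}\label{eq:lattice}
\{\sV\text{-submodules of }\sM\}\xrightarrow{\ \sim\ }\{\sC\text{-submodules of }\sD_\mu\},\qquad\sS\longmapsto\sD_\mu(\sS).
\end{equation}
In particular, $\sC$ and all the $\sC_\lambda$, $\lambda\in\cL$, are simple.

Next, let $v_\mu$ be the highest-weight vector of $\sF_\mu$. There is a standard $\sH$-intertwining operator \cite{DL}
\[
\cE_{\lambda,\mu}\colon\sF_\lambda\otimes\sF_\mu\to x^{\langle\lambda,\mu\rangle}\sF_{\lambda+\mu}((x)),\qquad
\cE_{\lambda,\mu}(v_\lambda,x)v_\mu=x^{\langle\lambda,\mu\rangle}\bigl(v_{\lambda+\mu}+O(x)\bigr).
\]
For $c\in\sC_\lambda$ and $d\in\sD_\mu$, define $\cZ_{\lambda,\mu}(c,x)d$ to be $x^{-\langle\lambda,\mu\rangle}$ times the coefficient of $v_{\lambda+\mu}$ in $Y(v_\lambda\otimes c,x)(v_\mu\otimes d)$. Then
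\begin{equation}\label{eq:factor}
Y\big|_{\sV_\lambda\otimes\sM_\mu}=\cE_{\lambda,\mu}\otimes\cZ_{\lambda,\mu}.
\end{equation}
This is the $Z$-operator factorization of \cite{LW}, see also \cite[Sec.~3]{Li}. To check it, note that the difference $\Delta$ of the two sides satisfies the Jacobi identity for $\sH$. The series $w=\Delta(v_\lambda\otimes c,x)(v_\mu\otimes d)$ has no $v_{\lambda+\mu}$-component, and $h_nw=\langle h,\lambda\rangle x^nw$ for $n>0$. So no product of positive modes gives $w$ such a component, which forces $w=0$. As $v_\lambda$ and $v_\mu$ generate their Fock modules, the Jacobi identity now gives $\Delta=0$.

By Theorem~\ref{thm:fusion} and Lemma~\ref{lem:cancel}, $\cZ_{\lambda,\mu}$ is a universal $\sC$-intertwining operator. That is,
\begin{equation}\label{eq:fusion}
\sC_\lambda\boxtimes_\sC\sD_\mu\cong\sD_{\lambda+\mu}\qquad(\lambda\in\cL,\ \mu\in\cM).
\end{equation}

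It remains to bring in $\sW=\Com(\sC,\sV)$. Let $\cN=\{\nu\in\cL:\sC_\nu\cong\sC\}$. For $\nu\in\cN$, fix an isomorphism $\sC\to\sC_\nu$ and let $e^\nu$ be the image of $\vac$. The vectors of a $\sC$-module killed by all $u_n$, with $u\in\sC$ and $n\ge0$, are exactly the images of $\vac$ under morphisms from $\sC$ \cite[Sec.~4.7]{LL}. Since the $\sC_\lambda$ are simple, it follows that $\sW=\bigoplus_{\nu\in\cN}\sF_\nu\otimes e^\nu$.

With $\sC_\nu$ identified with $\sC$, both $\cZ_{\nu,\mu}$ and the module action $\cZ_{0,\mu}$ are universal for the pair $(\sC,\sD_\mu)$. They therefore differ by an isomorphism $\sD_\mu\to\sD_{\nu+\mu}$, and evaluating at $\vac$ shows that this isomorphism is $\cZ_{\nu,\mu}(e^\nu,x)$. For $\sM=\sV$ and $\nu,\nu'\in\cN$, we get $\sC_{\nu'-\nu}\cong\sC_{\nu'}\cong\sC$, so $\cN$ is a subgroup. In general, these isomorphisms give an identification of $\sH\otimes\sC$-modules
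\begin{equation}\label{eq:W}
\bigoplus_{\nu\in\cN}\sM_{\mu+\nu}=\sW_{[\mu]}\otimes\sD_\mu,\qquad\text{where}\quad\sW_{[\mu]}=\bigoplus_{\nu\in\cN}\sF_{\mu+\nu}.
\end{equation}
By \eqref{eq:factor}, we have $\sW_{[\mu]}\otimes d=\sW\cdot(\sF_\mu\otimes d)$ for each $d\in\sD_\mu$, and this subspace is $\sW$-stable by \eqref{eq:dot}. An operator preserving every $\sW_{[\mu]}\otimes d$ acts on the first factor alone, as one sees by comparing $d$, $d'$ and $d+d'$. Hence $\sW_{[\mu]}$ is a $\sW$-module and \eqref{eq:W} respects the action of $\sW\otimes\sC$.

\subsection{The duality theorem}

We collect these conclusions and their consequences.

\begin{thm}\label{thm:main}
Let $\sV$, $\sH$, $\sC$, $\sW$, $\cN$ and $\sM$ be as in Section~\ref{sec:cosets}. Then $\cM$ is a union of $\cL$-orbits and
\[
\sM=\bigoplus_{\mu\in\cM}\sF_\mu\otimes\sD_\mu=\bigoplus_{[\mu]\in\cM/\cN}\sW_{[\mu]}\otimes\sD_\mu,
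\]
as a module for $\sH\otimes\sC$ and $\sW\otimes\sC$, respectively. The isomorphism class of $\sD_\mu$ depends only on $[\mu]$, and $\sC_\lambda\boxtimes_\sC\sD_\mu\cong\sD_{\lambda+\mu}$ for all $\lambda\in\cL$ and $\mu\in\cM$. If $\cM$ is a single orbit, then the following hold for every $\mu\in\cM$.
\begin{enumerate}
\item $\sD_\mu$ is non-zero.
\item $\sD_\mu$ is simple if and only if $\sM$ is.
\item $\sD_\mu$ is indecomposable if and only if $\sM$ is.
\item Let $0\to\sM'\to\sM\to\sM''\to0$ be exact, with $\sM',\sM''\ne0$. Then $\sM'$ and $\sM''$ decompose as above, with the same set $\cM$, and $0\to\sD_\mu(\sM')\to\sD_\mu\to\sD_\mu(\sM'')\to0$ is exact.
\item A composition series of $\sM$ with factors $\sS^1,\dots,\sS^n$ yields one of $\sD_\mu$ with factors $\sD_\mu(\sS^1),\dots,\sD_\mu(\sS^n)$.
\item $\soc\sM=\bigoplus_{\nu\in\cM}\sF_\nu\otimes\soc\sD_\nu$ and $\rad\sM=\bigoplus_{\nu\in\cM}\sF_\nu\otimes\rad\sD_\nu$.
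\item The functor $\sD_\mu(-)$ carries the socle and radical series of $\sM$ to those of $\sD_\mu$. The Loewy diagrams of $\sD_\mu$ are those of $\sM$, with each factor $\sS^i$ replaced by $\sD_\mu(\sS^i)$.
\end{enumerate}
\end{thm}

\begin{proof}
The unnumbered statements are Proposition~\ref{prop:lattice}(2), \eqref{eq:fusion} and \eqref{eq:W}, and (1) holds by the definition of $\cM$. In (4), the sequence splits over $\sH$. So $\sM'$ and $\sM''$ satisfy our assumptions and $\Hom_\sH(\sF_\mu,-)$ preserves exactness. Their sets of Heisenberg weights are non-empty unions of orbits inside $\cM$, hence equal $\cM$.

The other statements concern notions defined by the ordered set of submodules. A non-zero module is simple when this set has two elements, and indecomposable when no two non-zero elements are complementary. A composition series is a finite maximal chain. The socle is the supremum of the minimal non-zero elements and the radical is the infimum of the maximal proper ones. Iterating these constructions in intervals gives the socle and radical series. Finally, an extension of subquotients splits exactly when a complement exists in the relevant interval. All of this is preserved by \eqref{eq:lattice}. By (4), the subquotient of $\sD_\mu$ that corresponds to $\sS/\sS'$ is $\sD_\mu(\sS/\sS')$. This proves (2), (3) and (5)--(7).
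\end{proof}

\begin{cor}\label{cor:algebra}
We have $\sV=\bigoplus_{[\lambda]\in\cL/\cN}\sW_{[\lambda]}\otimes\sC_\lambda$, where the $\sC_\lambda$ are simple and pairwise non-isomorphic. For all $\lambda,\mu\in\cL$,
\[
\sC_\lambda\boxtimes_\sC\sC_\mu\cong\sC_{\lambda+\mu},\qquad
\sW_{[\lambda]}\boxtimes_\sW\sW_{[\mu]}\cong\sW_{[\lambda+\mu]}.
\]
In particular, the $\sC_\lambda$ and $\sW_{[\lambda]}$ are simple currents, that is, they are invertible under fusion.
\end{cor}

\begin{proof}
Take $\sM=\sV$ in Theorem~\ref{thm:main}. If $\sC_\lambda\cong\sC_\mu$, then fusing with $\sC_{-\mu}$ gives $\lambda-\mu\in\cN$. Only the rule for $\sW$ remains.

Grade $\sV$ by $\cL/\cN$, so that its component of degree zero is $\sW\otimes\sC$. Under \eqref{eq:W}, each $\cZ_{\lambda+\nu,\mu+\nu'}$ with $\nu,\nu'\in\cN$ has the same type as $\cZ_{\lambda,\mu}$. It is therefore a scalar multiple of $\cZ_{\lambda,\mu}$, by universality and Schur's lemma. By \eqref{eq:factor}, the restriction of $Y$ to the components of degrees $[\lambda]$ and $[\mu]$ thus has the form $\cE'\otimes\cZ_{\lambda,\mu}$, where $\cE'$ is assembled from multiples of the $\cE_{\lambda+\nu,\mu+\nu'}$. This restriction is universal by Theorem~\ref{thm:fusion}. Lemma~\ref{lem:cancel}, with $\sA=\sC$ and $\sB=\sW$, shows that $\cE'$ is a universal $\sW$-intertwining operator.
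\end{proof}

\subsection{Examples}

\begin{example}
The proof of Theorem~\ref{thm:fusion} can be followed explicitly in the lattice vertex operator algebra of $\ZZ\lambda$, where $\ell=\langle\lambda,\lambda\rangle$ is even and positive. Take $a=c=v_\lambda$, $b=v_{-\lambda}$ and $m=v_\mu$, with $n=\langle\lambda,\mu\rangle\in\ZZ$. Let $\cY=\cE_{\lambda,\mu}$ and let $\xi$ be the coefficient of $v_{\lambda+\mu}$. Then $\vac=b_{\ell-1}a$ and
\[
G(y,z)=\frac{z^n(z-1)^\ell}{y^n(y-1)^\ell(y-z)^\ell},\qquad
g(z)=\Res_{y=1}(y-1)^{\ell-1}G(y,z)=z^n=\xi(\cY(c,z)m).
\]
The polynomial $q(y)q(z)(y-z)^KG$ has total degree $5K-\ell$, which is the bound $4K+\kappa$ for $\delta=0$.
\end{example}

\begin{example}
Let $\sV$ be the simple affine vertex operator algebra of a simple Lie algebra, at any non-zero, non-critical complex level. Let $\fh$ be a Cartan subalgebra. The Heisenberg algebra acts semisimply, because the $h_0$ do and the conformal weights are bounded below \cite[Sec.~3]{Li}. Corollary~\ref{cor:algebra} shows that the parafermion modules $\sC_\lambda$ are simple currents whose fusion rules are given by addition in the root lattice. No cofiniteness property has to be checked.
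\end{example}

\end{document}
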